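\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylemma}[thm]{Key Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Oc{\mathcal{O}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\up{\mathrm{up}}

\title{Quantum $K$-theory and Gelfand--Zetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the presentation of Schubert cycles by Kogan faces of the Gelfand--Zetlin polytope to the equivariant quantum $K$-theory of all partial flag varieties of type $A$. The rows of a face diagram are replaced by noncrossing partitions. The same diagrams express the graded characters of semi-infinite Schubert varieties as sums over the integer points of the polytope.
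\end{abstract}

\maketitle

\section{Introduction}

In this paper, we carry the polyhedral model of Schubert calculus over to quantum $K$-theory. The model is due to Kiritchenko, Smirnov and Timorin. They showed that a Schubert cycle on the variety of complete flags in $\C^n$ is the sum of the reduced Kogan faces of the Gelfand--Zetlin polytope with a given permutation \cite[Theorem 4.3]{KST}. They derived this from a finer statement: the Demazure character of a Schubert variety enumerates the integer points in the union of these faces \cite[Theorem 5.1]{KST}. Fujita \cite{F} found analogs for string polytopes, including a presentation of Schubert cycles in type $C$. Recently, Monin and Smirnov \cite{MS} lifted the type $A$ presentation to the Grothendieck ring. All these results concern the classical product, and a single face does not in general define an element of the ring.

Our main tool is a larger supply of face diagrams. A row in the diagram of a Kogan face amounts to a partition of a finite ordered set into intervals. We allow all {\em noncrossing} partitions instead. Every such diagram $D$ has a permutation $w(D)$, a length $l(D)$ and a weight $[D]$, which is an explicit product in variables attached to the facets (see Section \ref{s.GZ}). Put
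$$
\Psi_w=\sum_{w(D)=w}(-1)^{l(D)-l(w)}[D].
$$

We prove that $\Psi_w$ is the class of the structure sheaf of a Schubert variety in torus-equivariant quantum $K$-theory (Theorem \ref{t.QK}). This holds for every permutation and every partial flag variety of $GL_n$. Every facet now gives an element of the field of fractions of the ring, so diagrams can be multiplied with no transversality assumption.

As in \cite{KST}, the result follows from a character formula. We show that the graded character of a level-zero Demazure module, that is, of the sections of a line bundle on a semi-infinite Schubert variety, is a weighted sum of the values of $\Psi_w$ at the integer points of the polytope (Theorem \ref{t.char}). The highest weight is an arbitrary dominant weight. When the grading parameter $q$ is zero, $\Psi_w$ becomes the indicator function of the union of reduced Kogan faces, and we recover \cite[Theorem 5.1]{KST}. When $q$ tends to $1$, the sum concentrates at the maximum of a concave function on the polytope, and we obtain quantum $K$-theory.

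The idea of describing a quantum ring by variables attached to the facets comes from the mirror constructions of \cite{Gi,BCKS} for quantum cohomology. For Grassmannians, Marsh and Rietsch \cite{MR} identified the cohomological Schubert classes with Pl\"ucker coordinates on the mirror. In terms of the usual generators, the Schubert classes in the quantum $K$-theory of complete flags are the quantum double Grothendieck polynomials \cite{MNS}, which are defined by divided differences. Their cohomological counterparts have a signed expansion in bumpless pipe dreams \cite{LOTRZ}. For the identity permutation, our character formula is the known formula for $q$-Whittaker functions \cite{GLO}.

The signs in $\Psi_w$ are of the usual $K$-theoretic kind, and they are forced if one proceeds row by row (Remark \ref{r.signs}). We do not obtain a positive rule for the structure constants, and we do not treat other Lie types.

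Section \ref{s.GZ} introduces the diagrams, and Section \ref{s.QK} states the result on Schubert classes. In Section \ref{s.char}, we state the character formula, deduce Theorem \ref{t.QK} from it, and reduce the formula to two combinatorial lemmas. These are proved in Section \ref{s.key}.

\section{Gelfand--Zetlin polytope and its diagrams}\label{s.GZ}

\subsection{Gelfand--Zetlin polytope}
Let $\l=(\l_1\ge\dots\ge\l_n)$ and put $\l_{0,j}=\l_j$. The polytope $P_\l$ consists of the points $z=(\l_{i,j})$, where $i,j\ge1$ and $i+j\le n$, such that
$$
a_{i,j}:=\l_{i-1,j}-\l_{i,j}\ge0,\qquad b_{i,j}:=\l_{i,j}-\l_{i-1,j+1}\ge0 .
$$
(To get the inequalities of \cite{KST}, change the signs of all coordinates.) A {\em Kogan face} is given by equations of the form $a_{i,j}=0$. Such an equation is labeled by the simple reflection $s_{i+j-1}$. The labels are read row by row, from $i=n-1$ to $i=1$, with $j$ increasing in each row. The face is {\em reduced with permutation $w$} if this gives a reduced word for $w$.

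Let $J=\{j\mid\l_j=\l_{j+1}\}$. We call $(i,j)$ {\em frozen} if $j,\dots,i+j-1\in J$. In this case $a_{i,j}=b_{i,j}=0$ on $P_\l$. Otherwise, both functions are positive in the relative interior of $P_\l$.

Put $A_{i,j}=q^{a_{i,j}}$, $B_{i,j}=q^{b_{i,j}}$, $Q_{i,j}=q^{\l_{i,j}-\l_{i,j+1}}$ and $Q_j=Q_{0,j}$. Then
\begin{equation}\label{e.binom}
Q_{i-1,j}=A_{i,j}B_{i,j},\qquad Q_{i,j}=B_{i,j}A_{i,j+1}\qquad(i\ge1).
\end{equation}
For $2\le c\le n-i$, set
$$
\a_{i,c}=\frac{1-A_{i,c}}{1-B_{i,c-1}A_{i,c}},\qquad
\b_{i,c}=\frac{1-B_{i,c-1}}{1-B_{i,c-1}A_{i,c}} .
$$
If $B_{i,c-1}=A_{i,c}=1$, set $\a_{i,c}=0$ and $\b_{i,c}=1$. In all cases,
\begin{equation}\label{e.ab}
\a_{i,c}+A_{i,c}\b_{i,c}=1,\qquad \b_{i,c}+B_{i,c-1}\a_{i,c}=1 .
\end{equation}

\subsection{Noncrossing diagrams}
We write $[m]=\{1,\dots,m\}$. An {\em arc} of a partition of $[m]$ is a pair $k<l$ of consecutive elements of one block. The arc is {\em long} if $l>k+1$. It is {\em opening} if $k>1$ and $k$ is the least element of its block. The partition is {\em noncrossing} if it has no arcs $(k,l)$ and $(k',l')$ with $k<k'<l<l'$.

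A {\em diagram} is a sequence $D=(g_1,\dots,g_{n-1})$, where $g_i$ is a noncrossing partition of $[n-i+1]$. An arc $(k,l)$ of $g_i$ stands for the face $\l_{i-1,k}=\l_{i,l-1}$. Its {\em weight} is the monomial
$$
A_{i,k}B_{i,k}A_{i,k+1}\cdots B_{i,l-2}A_{i,l-1}=q^{\l_{i-1,k}-\l_{i,l-1}},
$$
multiplied by $\b_{i,k}$ if the arc is opening, and by $\a_{i,l-1}$ if it is long. The weights $[g_i]$ and $[D]$ are the products of the weights of all their arcs. Diagrams without long arcs correspond to Kogan faces.

We also regard $g_i$ as an element of $S_n$: shift the partition by $i-1$, and turn every block $k_1<\dots<k_r$ into the cycle $k_1\mapsto k_2\mapsto\dots\mapsto k_r\mapsto k_1$. Consider the $0$-Hecke algebra with the basis $\tau_w$, $w\in S_n$, and the product
$$
\tau_u\tau_v=(-1)^{l(u)+l(v)-l(u\circ v)}\tau_{u\circ v},
$$
where $\circ$ is the Demazure product. Put $w(D)=g_{n-1}\circ\dots\circ g_1$ and $l(D)=\sum l(g_i)$. In the manner of Fomin and Kirillov \cite{FK}, the sums $\Psi_w$ of the Introduction can be collected into a product:
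\begin{equation}\label{e.prod}
\sum_w\Psi_w\tau_w=M_{n-1}\cdots M_1,\qquad M_i=\sum_{g_i}[g_i]\tau_{g_i}.
\end{equation}
Note that $\Psi_e=1$. Recall that $\pi_v:=\sum_{u\le v}\tau_u$ equals the product of the elements $1+\tau_{s_i}$ along any word with Demazure product $v$.

\begin{prop}\label{p.zero}
Let $z$ be an integer point of $P_\l$. At $q=0$, the value $\Psi_w(z)$ is $1$ if $z$ lies on a reduced Kogan face with permutation $w$, and is $0$ otherwise.
\end{prop}

\begin{proof}
At $q=0$, the function $A_{i,c}$ is the indicator of the equation $a_{i,c}=0$. Moreover, $A_{i,c}\a_{i,c}=0$ and $A_{i,c}\b_{i,c}=A_{i,c}$. So the long arcs disappear, and $M_i=\prod_j(1+A_{i,j}\tau_{s_{i+j-1}})$. Thus \eqref{e.prod} equals $\pi_v$, where $v$ is the Demazure product of the labels of all Kogan equations satisfied by $z$. The word of these labels contains a reduced word for $w$ if and only if $w\le v$.
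\end{proof}

For $i+j\le n$, let $w_{i,j}=(i+1,\dots,i+j,1,\dots,i,i+j+1,\dots,n)$.

\begin{prop}\label{p.rect}
We have $\Psi_{w_{i,j}}=\prod_{i'\le i,\ j'\le j}A_{i',j'}$.
\end{prop}

\begin{proof}
Every factor $g$ of a Demazure product $w$ occurs in a length-additive factorization $w=ugv$. Since $w_{i,j}$ is fully commutative (that is, $321$-avoiding), so are all rows of a diagram with this permutation. A long arc produces the pattern $321$, hence the diagram is an ordinary pipe dream. A dominant permutation has only one pipe dream, reduced or not. For $w_{i,j}$ it is the $i\times j$ rectangle, which has no opening arcs.
\end{proof}

\subsection{Example: diagrams for $n=3$}\label{ss.three}
Write $A_j=A_{1,j}$, $B_j=B_{1,j}$, $C=A_{2,1}$, $\a=\a_{1,2}$ and $\b=\b_{1,2}$. Then $M_2=1+C\tau_{s_2}$ and
$$
M_1=1+A_1\tau_{s_1}+A_2\b\,\tau_{s_2}+A_1A_2\tau_{s_1s_2}+A_1B_1A_2\a\,\tau_{s_1s_2s_1}.
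$$
Therefore,
$$
\Psi_{s_1}=A_1,\quad \Psi_{s_2}=C+(1-C)A_2\b,\quad \Psi_{s_1s_2}=A_1A_2,\quad\Psi_{s_2s_1}=CA_1,
$$
$$
\Psi_{s_1s_2s_1}=CA_1A_2+(1-C)A_1B_1A_2\a .
$$

\section{Quantum Schubert classes and faces}\label{s.QK}

\subsection{Quantum $K$-theory}
For $J\subset[n-1]$, let $X_J$ be the variety of flags in $\C^n$ with subspaces of all dimensions $j\notin J$. Let $T$ be the diagonal torus, and $x_i$ the character of the $i$-th coordinate function. Let $X^w\subset X_\varnothing$ be the Schubert variety of codimension $l(w)$ invariant under lower-triangular matrices. We denote by $\Oc^w$ the class of the structure sheaf of its image in $X_J$. It depends only on the coset $wW_J$, where $W_J=\langle s_j\mid j\in J\rangle$.

The structure constants of the small equivariant quantum $K$-ring of $X_J$ are polynomials in the Novikov variables $Q_j$, $j\notin J$ \cite{ACT,K1,K2}. We therefore regard $QK_T(X_J)$ as a free module over $\Z[x_1^{\pm1},\dots,x_n^{\pm1}][Q_j\mid j\notin J]$ with the basis of Schubert classes. We set $Q_j=1$ for $j\in J$.

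\subsection{Representation of Schubert classes by diagrams}

\begin{thm}\label{t.QK}
The ring $QK_T(X_J)$ has no zero divisors. In its field of fractions, put
$$
A_{i,j}=\frac{\Oc^{w_{i,j}}\,\Oc^{w_{i-1,j-1}}}{\Oc^{w_{i-1,j}}\,\Oc^{w_{i,j-1}}},
$$
and define $B_{i,j}$ and $Q_{i,j}$ by \eqref{e.binom}, starting from $Q_{0,j}=Q_j$. If $(i,j)$ is frozen, then $A_{i,j}=B_{i,j}=1$. Otherwise, $A_{i,j}B_{i,j}\ne1$ and
\begin{equation}\label{e.four}
x_{i+1}\frac{(1-A_{i,j})(1-B_{i+1,j-1})}{1-Q_{i,j-1}}=
x_i\frac{(1-B_{i,j})(1-A_{i+1,j})}{1-Q_{i,j}},
\end{equation}
where variables with indices out of range are zero. For every $w\in S_n$,
$$
\Oc^w=\sum_{w(D)=w}(-1)^{l(D)-l(w)}[D].
$$
\end{thm}

We prove this in Subsection \ref{ss.limit}. If we formally put $x_i=1$ and drop the denominators, \eqref{e.four} takes the form of the six-term relation of \cite{MS}, whose linear part is the four-term relation of \cite{KST}.

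\begin{example}
Take $n=3$ and $J=\varnothing$, with the notation of Subsection \ref{ss.three}. Relation \eqref{e.four} at $(1,1)$ reads $x_2(1-A_1)=x_1\b(1-C)$. By \eqref{e.ab}, we have $\b=1-B_1\a$ and $\a(1-C)=1-\Psi_{s_2}$. Multiplying the relation by $A_1$, we find
$$
\Oc^{s_1}\cdot\Oc^{s_1}=\Bigl(1-\frac{x_1}{x_2}\Bigr)\Oc^{s_1}+
\frac{x_1}{x_2}\bigl(\Oc^{s_2s_1}+Q_1-Q_1\Oc^{s_2}\bigr).
$$
\end{example}

\section{Level-zero Demazure characters}\label{s.char}

\subsection{Characters}
For a dominant $\l\in\Z^n$, let $\chi^w(\l)$ be the graded character of the Demazure submodule $V_w^-(\l)$ in the level-zero extremal weight module of type $A^{(1)}_{n-1}$. We follow \cite{KNS}, with $q$ replaced by $q^{-1}$, and write the character as a homogeneous Laurent polynomial of degree $|\l|=\sum\l_j$ in $x_1,\dots,x_n$. By \cite[Theorem 2]{KNS}, it is the character of the sections of a line bundle on the semi-infinite Schubert variety of $w$. It depends only on $w\l$. At $q=0$, it is the usual Demazure character of the $B^-$-module generated by the extremal vector of weight $w\l$.

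Let $(q)_m=(1-q)\cdots(1-q^m)$. For an integer point $z\in P_\l$, put
$$
\omega(z)=\prod_{j=1}^{n-1}\frac1{(q)_{\l_j-\l_{j+1}}}\ \prod_{i,j}\frac{(q)_{a_{i,j}+b_{i,j}}}{(q)_{a_{i,j}}(q)_{b_{i,j}}},
\qquad x^{p(z)}=\prod_{i=1}^n x_i^{\sum_j\l_{i-1,j}-\sum_j\l_{i,j}}.
$$

\begin{thm}\label{t.char}
For every dominant $\l\in\Z^n$ and every $w\in S_n$,
$$
\chi^w(\l)=\sum_{z}\Psi_w(z)\,\omega(z)\,x^{p(z)},
$$
where $z$ runs over the integer points of $P_\l$.
\end{thm}

By Proposition \ref{p.zero}, the case $q=0$ is \cite[Theorem 5.1]{KST}. The proof of Theorem \ref{t.char} is in Subsection \ref{ss.branch}.

\subsection{The Chevalley formula}\label{ss.Chev}
We write $w[j]=\{w(1),\dots,w(j)\}$. For subsets $S,U\subset[n]$ of the same size, put
$$
d(S,U)=\max_{1\le r\le n}\bigl(|U\cap[r]|-|S\cap[r]|\bigr),
$$
and let $d_j(w,v)=d(w[j],v[j])$. The vector $d(w,v)=(d_j(w,v))_{j<n}$ is the weight of a shortest path from $w$ to $v$ in the quantum Bruhat graph \cite{Po,GGG}. It vanishes if and only if $w\le v$. In the semi-infinite Bruhat order, $wt_\xi\preceq vt_\eta$ if and only if $\eta-\xi\ge d(w,v)$.

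In these terms, the existence of Deodhar lifts \cite[Section 2.2]{KNS} says the following. For every $w$ and every $j$-element set $S\subset[n]$, there is a unique $v=\up(w,S)$ such that $v[j]=S$ and
\begin{equation}\label{e.lift}
d(w,v')=d(w,v)+d(v,v')\quad\text{whenever }v'[j]=S.
\end{equation}
We use three kinds of matrices indexed by $S_n$. The first is $G(w,v)=\prod_jQ_j^{d_j(w,v)}$. For $0<j<n$, the matrix $N_j$ has the entry $G(w,v)/(1-Q_j)$ if $v=\up(w,v[j])$, and $0$ otherwise. We set $N_0=N_n=1$. Finally, $Y_j$ is the diagonal matrix with the entries $x^{w[j]}=x_{w(1)}\cdots x_{w(j)}$.

Let $\chi(\l)$ and $\Oc$ be the columns with entries $\chi^w(\l)$ and $\Oc^w$. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$, and $\varpi_j=\eps_1+\dots+\eps_j$.

\begin{thm}[\cite{KNS,K1,K2}]\label{t.Chev}
{\rm(a)} If $\l-\varpi_j$ is dominant, then $\chi(\l)=N_jY_j\chi(\l-\varpi_j)$, where $Q_i=q^{\l_i-\l_{i+1}}$ for all $i$.

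{\rm(b)} For $j\notin J$, we have $\Oc=\ell_j\cdot N_jY_j\Oc$ in $QK_T(X_J)[(1-Q_j)^{-1}]$, where $\ell_j=(1-\Oc^{s_j})/x_1\cdots x_j$.
\end{thm}

Part (a) is \cite[Theorem 4]{KNS} for the minuscule weight $\varpi_j$. Indeed, the semi-infinite paths in that formula are the pairs $(S,k)$ with $k\ge d(w[j],S)$, and the sum over $k$ gives the denominator $1-Q_j$. Kato's isomorphism \cite[Theorem 2]{K1} turns the same formula at $q=1$ into (b) for $J=\varnothing$. The general case follows because the map $QK_T(X_\varnothing)\to QK_T(X_J)$ given by $\Oc^w\mapsto\Oc^w$, $Q_j\mapsto Q_j$ is a ring homomorphism \cite{K2}.

We will use two consequences of \eqref{e.lift}.
\begin{itemize}
\item[(U1)] At $Q_j=0$, the matrix $N_j$ is unitriangular for the Bruhat order. Indeed, if $d(w[j],S)=0$, then $w\le v'$ for the longest $v'$ with $v'[j]=S$, so $w\le\up(w,S)$. Also, $\up(w,w[j])=w$.
\item[(U2)] If some $v'$ satisfies $v'[j]=S$ and $v'[i]=w[i]$, then $\up(w,S)[i]=w[i]$. Indeed, both summands in the $i$-th coordinate of \eqref{e.lift} vanish.
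\end{itemize}

\subsection{The limit $q\to1$}\label{ss.limit}
We now deduce Theorem \ref{t.QK} from Theorem \ref{t.char}. The scaling limit below is of the kind studied for $q$-Whittaker processes in \cite{BCF}. Perron--Frobenius eigenvectors were applied to quantum cohomology by Rietsch \cite{R}.

Fix $J$. Let $\Omega$ be the set of real parameters $x_i>0$ and $0<Q_j<1$, $j\notin J$. A point of $\Omega$ defines a real weight $\l$ by $\l_j-\l_{j+1}=-\log Q_j$ and $\l_n=0$. Put
$$
\varphi(a)=-\int_0^a\log(1-e^{-s})\,ds,\qquad\psi(a,b)=\varphi(a)+\varphi(b)-\varphi(a+b),
$$
$$
\Phi(z)=\sum_{i,j}\psi(a_{i,j},b_{i,j})+\log x^{p(z)}.
$$

\begin{lemma}\label{l.max}
The function $\Phi$ attains its maximum on $P_\l$ at a unique point $z^*$. This point lies in the relative interior and is an analytic function on $\Omega$.
\end{lemma}

\begin{proof}
For $a,b>0$, the Hessian form of $-\psi$ is
$$
\frac{u^2}{e^a-1}+\frac{v^2}{e^b-1}-\frac{(u+v)^2}{e^{a+b}-1}.
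$$
It is positive definite by the Cauchy--Schwarz inequality, because $(e^a-1)+(e^b-1)<e^{a+b}-1$. The unfrozen $a_{i,j}$ determine $z$. Hence $\Phi$ is concave, and its Hessian is negative definite in the relative interior of $P_\l$.

At a point of the relative boundary, choose an unfrozen $(i,j)$ with $a_{i,j}b_{i,j}=0$ and with $i$ minimal. Exactly one of $a_{i,j}$, $b_{i,j}$ vanishes. Otherwise, we would have $i>1$ and $b_{i-1,j}=a_{i-1,j+1}=0$, while $(i-1,j)$ and $(i-1,j+1)$ are not both frozen. Now move towards an interior point. The initial derivative of $\psi(a_{i,j},b_{i,j})$ is $+\infty$, and those of the other terms are not $-\infty$ by concavity. So the maximum is interior, hence unique. It is analytic by the implicit function theorem.
\end{proof}

Let $A^*_{i,j}$, $B^*_{i,j}$ and $\Psi^*_w$ be the values at $z^*$ with $q=e^{-1}$. These are analytic functions on $\Omega$. They satisfy \eqref{e.binom}. They also satisfy \eqref{e.four}, which is the exponential of the equation $\partial\Phi/\partial\l_{i,j}=0$.

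\begin{lemma}\label{l.eigen}
The column $\Psi^*$ is nonnegative and constant on the cosets $wW_J$. It is an eigenvector of $N_jY_j$ for every $j\notin J$.
\end{lemma}

\begin{proof}
Let $q=e^{-1/k}$ with $k\to\infty$. Take any integer weights $\l^{(k)}=k\l+O(1)$ with $\l^{(k)}_i=\l^{(k)}_{i+1}$ for $i\in J$. Comparing a monotone sum with an integral, we get $-\log(q)_m=k\varphi(m/k)+O(\log k)$ uniformly in $m$. Up to a factor independent of $z\in P_{\l^{(k)}}$, we thus have
$$
\omega(z)x^{p(z)}=\exp\bigl(k\Phi(z/k)+O(\log k)\bigr).
$$
Here $\Phi$ is viewed as a continuous function of all the $\l_{i,j}$, including the top row. The number of integer points is polynomial in $k$, and $z^*$ is a limit of points $z/k$. By Lemma \ref{l.max}, the probability measures with weights proportional to $\omega(z)x^{p(z)}$ at the points $z/k$ concentrate at $z^*$.

The function $\Psi_w$ is bounded, since $0\le\a_{i,c},\b_{i,c}\le1$. As a function of $z/k$ it is continuous near $z^*$, the frozen positions being fixed. Theorem \ref{t.char} now gives
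$$
\chi(\l^{(k)})/\chi^e(\l^{(k)})\longrightarrow\Psi^*,
$$
which proves the first assertion. The same limit holds for $\l^{(k)}-\varpi_j$. Divide the identity of Theorem \ref{t.Chev}(a) by $\chi^e(\l^{(k)}-\varpi_j)$. The right-hand side tends to $N_jY_j\Psi^*$, and the limit of the left-hand side is proportional to $\Psi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.QK}]
Let $R=\Q[x^{\pm1}][Q_j,(1-Q_j)^{-1}\mid j\notin J]$, let $\mathbb F$ be its field of fractions, and put $\mathcal A=QK_T(X_J)\otimes\mathbb F$. Let $L$ be the product of the matrices $N_jY_j$, $j\notin J$, in some order. The entry $w=e$ of Theorem \ref{t.Chev}(b) shows that $\ell_j$ is invertible in $\mathcal A$. Thus $L\Oc=\zeta\Oc$ for $\zeta=\prod\ell_j^{-1}$. It follows that $L$ preserves the columns constant on cosets, and that its restriction $\bar L$ to them is the matrix of multiplication by $\zeta$. By (U1), at $Q_j=0$ ($j\notin J$) the matrix $\bar L$ is triangular. Its diagonal entries are the distinct monomials $x_w=\prod_{j\notin J}x^{w[j]}$, one for each coset.

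By Lemma \ref{l.eigen}, we have $L\Psi^*=\zeta^*\Psi^*$, where $\zeta^*=(L\Psi^*)_e$ is analytic on $\Omega$. The matrix $L$ is nonnegative on $\Omega$. Each of its rows has a positive entry in a column from $W_J$: choose $S=[j]$ in every factor and apply (U2) with $v'=e$. Since $\Psi^*_e=1$, all entries of $L\Psi^*$ are positive, and hence so are those of $\Psi^*$. Therefore, $\zeta^*$ is the spectral radius of $\bar L$. It tends to $\max_wx_w$ as $Q\to0$.

Let $f$ be the characteristic polynomial of $\bar L$. The ring $R$ is normal, so the monic irreducible factors of $f$ have coefficients in $R$. Since $\Omega$ is connected, one of them, say $f_1$, vanishes at $\zeta^*$ identically. Every $x_w$ is the largest of the monomials on a nonempty open set of $x$. Hence all $x_w$ are roots of $f_1|_{Q=0}$, and $f_1=f$.

It follows that $\mathcal A=\mathbb F[\zeta]$ is a field, and that $\zeta\mapsto\zeta^*$ embeds it into the field of quotients of analytic functions on $\Omega$. The image of $\Oc$ and the column $\Psi^*$ are eigenvectors of $\bar L$ for the same simple eigenvalue, and both have the entry $1$ at $e$. So $\Oc^w\mapsto\Psi^*_w$. By Proposition \ref{p.rect} and \eqref{e.binom}, the elements $A_{i,j}$, $B_{i,j}$ of the theorem go to $A^*_{i,j}$, $B^*_{i,j}$. All remaining assertions hold for these functions, hence they hold in $\mathcal A$.
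\end{proof}

\subsection{Branching}\label{ss.branch}
We prove Theorem \ref{t.char} one row at a time, and drop the index $i=1$ from $A$, $B$, $\a$, $\b$. Thus $Q_j=A_jB_j$. Put $Q'_c=B_{c-1}A_c$ for $2\le c\le n-1$, and $A_n=B_0=0$. Let $S'\subset S_n$ be the stabilizer of $1$. For $w\in S_n$ and $u,u'\in S'$, define
$$
H(w,u)=\prod_{j=1}^{n-1}A_j^{d(w[j],\,u[j])}B_j^{d(w[j],\,u[j+1]\setminus\{1\})},\qquad
G'(u',u)=\prod_{c=2}^{n-1}(Q'_c)^{d_c(u',u)}.
$$

Suppose that $w(p)=1$. A {\em right record} of $w$ is a position $k>p$ such that $w(k)$ is the least of $w(p+1),\dots,w(k)$. A {\em left record} is a position $k<p$ such that $w(k)$ is the greatest of $w(k),\dots,w(p-1)$. Let $I=\{k_1,\dots,k_s\}$ be a set of records on one side, listed by increasing distance from $k_0=p$. Define $w^I$ by $w^I(k_{t-1})=w(k_t)$ for $1\le t\le s$ and $w^I(k_s)=1$, the other values being those of $w$. For a function $F$ on $S_n$, put
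$$
R_w^+F=\sum_I(-1)^{|I|}F(w^I),\qquad
R_w^-F=\sum_I(-1)^{|I|}Q_{k_s}Q_{k_s+1}\cdots Q_{p-1}F(w^I).
$$
The sums run over all sets of right and left records, respectively. The empty set contributes $F(w)$.

\begin{keylemma}\label{k.rec}
Let $w(p)=1$ and $u\in S'$. Put $H^0=H(w,u)$ if $d_p(w,u)=0$, and $H^0=0$ otherwise. Then $H^0$ involves neither $A_p$ nor $B_{p-1}$, and
$$
R^+_wH(\cdot,u)=(1-A_p)H^0,\qquad R^-_wH(\cdot,u)=(1-B_{p-1})H^0 .
$$
\end{keylemma}

\begin{keylemma}\label{k.nc}
For every $u\in S'$,
$$
\Bigl(\sum_{u'\in S'}G'(u',u)\tau_{u'}\Bigr)M_1=\sum_{w\in S_n}H(w,u)\tau_w .
$$
\end{keylemma}

Both lemmas are proved in Section \ref{s.key}. The first one lets us multiply characters by $x_1$.

\begin{prop}\label{p.x1}
Let $w(p)=1$, and let $\l$ and $\l+\eps_p$ be dominant. With $Q_j=q^{\l_j-\l_{j+1}}$, we have
\begin{equation}\label{e.x1}
x_1R^-_w\chi(\l)=R^+_w\chi(\l+\eps_p).
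\end{equation}
\end{prop}

\begin{proof}
First let the $Q_j$ be indeterminates, with $Q_0=Q_n=0$. Put $G_j(w',v)=(1-Q_j)G(w',v)$ if $w'[j]=v[j]$, and $G_j(w',v)=0$ otherwise. By \eqref{e.lift}, we have $G=N_jG_j$.

Let $v(k)=1$, and let $u\in S'$ be obtained from $v$ by moving the letter $1$ to the front. Then $G(\cdot,v)$ is the specialization of $H(\cdot,u)$ at $(A_j,B_j)=(1,Q_j)$ for $j<k$ and $(A_j,B_j)=(Q_j,1)$ for $j\ge k$. All permutations in $R^+_w$ share the set $w[p-1]$, and all permutations in $R^-_w$ share the set $w[p]$. If $v[p-1]=w[p-1]$, then $k\ge p$. If $v[p]=w[p]$, then $k\le p$. In either case, $u[p]=w[p]$.

Key Lemma \ref{k.rec} now shows that $R^+_wG_{p-1}(\cdot,v)$ and $R^-_wG_p(\cdot,v)$ vanish unless both equalities of sets hold. In the latter case, both are equal to $(1-Q_{p-1})(1-Q_p)G(w,v)$. Multiplying by $G^{-1}$, we get $R^+_wN_{p-1}^{-1}=R^-_wN_p^{-1}$.

Put $\nu=\l+\varpi_p=\l+\eps_p+\varpi_{p-1}$, and specialize $Q_j=q^{\nu_j-\nu_{j+1}}$. This agrees with the stated specialization on the variables that occur in $R_w^-$. By (U1), the matrices $N_{p-1}$ and $N_p$ stay invertible. Apply the last identity to $\chi(\nu)$. By Theorem \ref{t.Chev}(a), we obtain $x^{w[p-1]}R^+_w\chi(\l+\eps_p)=x^{w[p]}R^-_w\chi(\l)$.
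\end{proof}

\begin{proof}[Proof of Theorem \ref{t.char}]
We may assume that $\l_n\ge0$. Let $\mu=(\l_{1,1},\dots,\l_{1,n-1})$. Denote by $\chi'^{\,u}(\mu)$, $u\in S'$, the characters for $GL_{n-1}$ in the variables $x_2,\dots,x_n$. Put
$$
\omega(\l,\mu)=\prod_{j=1}^{n-2}(q)_{\mu_j-\mu_{j+1}}\prod_{j=1}^{n-1}\frac1{(q)_{\l_j-\mu_j}(q)_{\mu_j-\l_{j+1}}},
$$
where $1/(q)_m=0$ for $m<0$. The weight $\omega(z)$ is the product of such factors over all pairs of consecutive rows. By \eqref{e.prod} and induction on $n$, it suffices to prove that
\begin{equation}\label{e.branch}
\sum_w\chi^w(\l)\tau_w=\sum_{\mu}\omega(\l,\mu)\,x_1^{|\l|-|\mu|}\Bigl(\sum_{u\in S'}\chi'^{\,u}(\mu)\tau_u\Bigr)M_1,
\end{equation}
where $\mu$ runs over dominant weights. Let $\theta^w(\l)$ be the coefficient of $\tau_w$ on the right.

We have $Q'_c=q^{\mu_{c-1}-\mu_c}$. Both $G'$ and $\chi'(\mu)$ factor through the cosets of the stabilizer of $\mu$, and on these cosets $G'$ is unitriangular at $q=0$. Hence $\chi'(\mu)=G'\xi(\mu)$ for some column $\xi(\mu)$. By Key Lemma \ref{k.nc},
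\begin{equation}\label{e.theta}
\theta^w(\l)=\sum_{\mu,u}\omega(\l,\mu)\,x_1^{|\l|-|\mu|}H(w,u)\,\xi_u(\mu).
\end{equation}
If $\l_j=\l_{j+1}$, then $A_j=B_j=1$. So $\theta^w(\l)$ depends only on $w\l$.

Let $\mathcal P_m\subset\Q(q)[x_1,\dots,x_n]$ be the space of polynomials of degree at most $m$ in each variable. By Theorem \ref{t.Chev}(a), the characters $\chi^w(\l)$ with $m\ge\l_1\ge\dots\ge\l_n\ge0$ lie in $\mathcal P_m$. There are $(m+1)^n$ of them, and they are linearly independent at $q=0$, so they form a basis. We can thus define a linear operator $\Theta$ on polynomials by $\Theta\chi^w(\l)=\theta^w(\l)$. It preserves every $\mathcal P_m$, since all $\mu_j$ and $|\l|-|\mu|$ in \eqref{e.branch} lie between $\l_n$ and $\l_1$. We show in three steps that $\Theta$ is the identity.

{\em Step 1: $\Theta$ commutes with multiplication by $x_1$.} Replacing $\l$ by $\l+\eps_p$ multiplies $A_p$ by $q$, divides $B_{p-1}$ by $q$ and preserves the other $A_j$, $B_j$. For all dominant $\mu$,
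$$
(1-B_{p-1})\,\omega(\l,\mu)=(1-qA_p)\,\omega(\l+\eps_p,\mu).
$$
By \eqref{e.theta} and Key Lemma \ref{k.rec}, relation \eqref{e.x1} holds term by term with $\theta$ in place of $\chi$.

It remains to see that the elements $R^-_w\chi(\l)$ occurring in \eqref{e.x1} span all characters $\chi^w(\l)$. Use induction on $p=w^{-1}(1)$. If $\l+\eps_p$ is not dominant, then $\chi^w(\l)=\chi^{ws_{p-1}}(\l)$. Otherwise, $R^-_w\chi(\l)-\chi^w(\l)$ is a combination of characters with smaller $p$.

{\em Step 2: $\Theta$ commutes with the substitution $x_1=0$.} Suppose that $f\in\mathcal P_m$ does not involve $x_1$. Then both $\Theta f$ and $x_1^m\Theta f=\Theta(x_1^mf)$ lie in $\mathcal P_m$, so $\Theta f$ does not involve $x_1$. Together with Step 1, this proves the claim.

{\em Step 3: $\Theta$ fixes the polynomials in $x_2,\dots,x_n$.} Take $\l=(\mu,0)$ and $w=(u(2),\dots,u(n),1)$, where $\mu$ is a partition and $u\in S'$. At $x_1=0$, only this $\mu$ contributes to \eqref{e.theta}. For it, all $A_j$ with $j<n$ are equal to $1$, and $H(w,\cdot)=G'(u,\cdot)$. Therefore,
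$$
\theta^w(\l)|_{x_1=0}=\chi'^{\,u}(\mu)/(q)_{\mu_{n-1}}.
$$
The same formula holds for $\chi^w(\l)|_{x_1=0}$ by induction on $|\mu|$. Indeed, at $x_1=0$ only the sets $S\not\ni1$ contribute to Theorem \ref{t.Chev}(a), and $\up(w,S)$ ends with $1$ by (U2). For $j<n-1$, we get the Chevalley formula for $GL_{n-1}$. For $j=n-1$, we get multiplication by $x_2\cdots x_n/(1-q^{\mu_{n-1}})$.

By Step 2, the operator $\Theta$ fixes all $\chi'^{\,u}(\mu)$, and these span $\Q(q)[x_2,\dots,x_n]$. By Step 1, it is the identity.
\end{proof}

\begin{remark}\label{r.signs}
The distinct characters $\chi'^{\,u}(\mu)$ are linearly independent, so the coefficients in \eqref{e.branch} are unique for strictly dominant $\mu$. In particular, $\chi'^{\,e}(\mu)$ occurs in $\chi^w(\l)$ only if $w$ is a noncrossing partition, and it does occur for all such $w$ if $\mu$ interlaces $\l$ strictly. Signs cannot be avoided either. For $n=4$, $w=s_2s_3$ and $u=s_2$, the coefficient of $\tau_w$ in $\tau_uM_1$ is $A_3(\b_3-A_2\b_2)$. For $0<q<1$, it is negative if $\mu_2=\l_3$ and all other interlacing inequalities are strict.
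\end{remark}

\section{Records and noncrossing partitions}\label{s.key}

This section is purely combinatorial and does not use characters.

\subsection{Proof of Key Lemma \ref{k.rec}}
The exponents of $A_p$ and $B_{p-1}$ in $H(w,u)$ both equal $d_p(w,u)$, which gives the first assertion. For a variable $C\in\{A_j,B_j\}$, we call $j$ its index. Put $U_C=u[j]$ if $C=A_j$, and $U_C=u[j+1]\setminus\{1\}$ if $C=B_j$. The exponent of $C$ is the maximum of
$$
h_C(r)=|U_C\cap[r]|-|w[j]\cap[r]|,\qquad1\le r\le n.
$$
The sets $U_C\setminus\{1\}$ weakly increase along the sequence $A_1,B_1,A_2,B_2,\dots$

{\em Right records.} The case $p=n$ is trivial, so let $p<n$. Let $\rho_C$ be the least point of maximum of $h_C$. For a right record $k$, let $E_k$ be the set of variables $C$ with index in $[p,k)$ and with $\rho_C<w(k)$.

For $j\ge p$, the passage from $w$ to $w^I$ replaces $1$ in $w[j]$ by $w(k)$, where $k$ is the least element of $I$ greater than $j$, if there is one. This adds $1$ to $h_C$ on $[1,w(k))$. The values at right records decrease, so
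\begin{equation}\label{e.incl}
R^+_wH(\cdot,u)=H(w,u)\sum_I(-1)^{|I|}\prod_{C\in\bigcup_{k\in I}E_k}C .
\end{equation}

Suppose that $C_0\in\{A_p,B_p\}$ and $\rho:=\rho_{C_0}>1$. We claim that some $E_k$ contains neither $C_0$ nor any later variable. The function $h_{C_0}$ increases at $\rho$, so $\rho\notin w[p]$. Let $k>p$ be the first position with $w(k)\le\rho$. It is a right record. Let $C$ be $C_0$ or a later variable of index less than $k$. Then $h_C-h_{C_0}$ is nondecreasing on $[1,\rho]$. Hence $\rho_C\ge\rho\ge w(k)$, and the claim follows.

We have $h_{A_p}(1)=0$ and $h_{B_p}(1)=-1$. If $d_p(w,u)>0$, then the claim applies to $A_p$. So some $E_k$ is empty, and the sum in \eqref{e.incl} vanishes. If $d_p(w,u)=0$, then every $E_k$ contains $A_p$, and the claim for $B_p$ gives a record $k$ with $E_k=\{A_p\}$. Adding or removing this $k$ cancels all terms except those with $I=\varnothing$ and $I=\{k\}$. The sum is $1-A_p$.

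{\em Left records.} Let $p>1$, and now let $\rho_C$ be the greatest point of maximum of $h_C$. For $j<p$, the passage to $w^I$ replaces $w(k)$ in $w[j]$ by $1$, where $k$ is the greatest element of $I$ not exceeding $j$, if there is one. Together with the factor $Q_j=A_jB_j$, this has the effect of adding $1$ to $h_C$ on $[w(k),n]$. So \eqref{e.incl} holds for $R^-_w$, with $E_k$ consisting of the variables $C$ with index in $[k,p)$ and with $\rho_C\ge w(k)$.

Suppose that $C_0\in\{B_{p-1},A_{p-1}\}$ and $\rho:=\rho_{C_0}<n$. Then $\rho+1\in w[p-1]$. The last position $k<p$ with $w(k)>\rho$ is a left record. If $C$ is $C_0$ or an earlier variable of index at least $k$, then $h_C-h_{C_0}$ is nonincreasing on $[\rho,n]$. So $\rho_C\le\rho$ and $C\notin E_k$.

If $d_p(w,u)>0$, this applies to $B_{p-1}$, and the sum vanishes. Otherwise, every $E_k$ contains $B_{p-1}$, and the argument applies to $A_{p-1}$ because $h_{A_{p-1}}(1)=1$. The sum is $1-B_{p-1}$. \qed

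\subsection{Irreducible permutations}
For $y\in S_n$, put $r_y(c,t)=\#\{k\le c\mid y(k)>t\}$. Recall that $y\le y'$ if and only if $r_y\le r_{y'}$. Fix $\delta=(\delta_2,\dots,\delta_{n-1})\in\{0,1\}^{n-2}$, and put
$$
t_c=c-\delta_c,\qquad\kappa_c(y)=r_y(c,t_c)-\delta_c\ge0\qquad(2\le c\le n-1).
$$
The sequence $t_c$ is nondecreasing. We call $y$ {\em reducible} if there is a pair $2\le k<l\le n$ with
\begin{equation}\label{e.red}
y(k)>t_{l-1},\qquad y(l)\le t_k .
\end{equation}
In this case, exchanging $y(k)$ and $y(l)$ lowers $\kappa_c$ by $1$ for $k\le c<l$, and preserves the other $\kappa_c$. A noncrossing partition of $[n]$ is {\em admissible} if $\delta_k=1$ for each opening arc $(k,l)$, and $\delta_{l-1}=0$ for each long arc $(k,l)$.

\begin{lemma}\label{l.irr}
A permutation $y$ is irreducible if and only if $y^{-1}$ is an admissible noncrossing partition.
\end{lemma}

\begin{proof}
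Let $y^{-1}$ be admissible, and suppose that \eqref{e.red} holds. Then $(y(l),l)$ is an arc. If $y(l)=k$, then $\delta_k=0$. So the arc is not opening, and $y(k)\le k-1\le t_{l-1}$. If $y(l)<k$, then the arc is long and covers the block of $k$, so $y(k)\le l-1=t_{l-1}$. Both cases contradict \eqref{e.red}.

Now let $y$ be irreducible. If $y(l)<k<l$, then $y(l)\le t_k$, and hence
\begin{equation}\label{e.under}
y(k)\le t_{l-1}<l.
\end{equation}
We show by induction on $l$ that the open interval $(y(l),l)$ is $y$-invariant whenever $y(l)<l$. If it is not, then $y(k)<y(l)$ for some $k$ in it. The interval $(y(k),k)$ is invariant and contains $y(l)$, so it contains $l$, which is absurd.

Start from the greatest element $m$ of a cycle, and apply $y$ for as long as the values decrease. Let $o$ be the last value. The intervals skipped on the way are invariant, so they do not meet the cycle. Therefore, $y(o)=m$. Thus $y^{-1}$ comes from a partition, and the invariance shows that it is noncrossing.

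For a long arc ending at $l$, the value $l-1$ is taken by $y$ under the arc. So $\delta_{l-1}=0$ by \eqref{e.under}. For an opening arc $(k,l)$, we have $y(k)\ge l$ and $y(l)=k$. Since \eqref{e.red} fails, $\delta_k=1$.
\end{proof}

\subsection{Sorting}
For $\g=(\g_2,\dots,\g_{n-1})\in\Z_{\ge0}^{n-2}$, set $\g_0=\g_1=\g_n=0$ and
$$
V_\g=\{v\in S_n\mid r_v(c,c)\le\g_c\text{ for all }c\}\subset S'.
$$
This set has a greatest element $v_\g$ in the Bruhat order. (It describes a curve neighborhood of a point in the sense of \cite{BM}.) Indeed, $r_v(c,c)$ changes by at most $1$ at each step, so we may assume that $|\g_c-\g_{c-1}|\le1$. Let $v_\g$ be the involution that matches the rises and falls of $\g$ as parentheses. For $v\in V_\g$ and $c\le t$, we have
$$
r_v(c,t)\le\min(\g_c,\dots,\g_t)=r_{v_\g}(c,t).
$$
The case $c>t$ follows by passing to $v^{-1}\in V_\g$.

Identify a function $F$ on $S_n$ with $\sum F(w)\tau_w$. Then $(\pi_{s_i}F)(w)=F(\min(w,s_iw))$. Iterating and using the lifting property of the Bruhat order, we see that every set $yV_\g$ has a least element $y_\g$, and that
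\begin{equation}\label{e.sort}
(\pi_{v_\g}F)(y^{-1})=F(y_\g^{-1}).
\end{equation}

\begin{lemma}\label{l.rank}
For all $c$ and $t$,
$$
r_{y_\g}(c,t)=\max_{0\le c'\le n}\bigl(r_y(c',t)-\g_{c'}-\max(c'-c,0)\bigr).
$$
\end{lemma}

\begin{proof}
Fix $t$, write $r(c)=r_y(c,t)$, and denote the right-hand side by $\bar r(c)$. It is the least sequence with steps $0$ and $1$ that majorizes $r-\g$. In particular, $r-\g\le\bar r\le r$, so $r$ and $\bar r$ have the same endpoints.

For $v\in V_\g$, the sequence $r_{yv}(\cdot,t)$ has steps $0$ and $1$ and majorizes $r-\g$. So it majorizes $\bar r$. Conversely, let $v$ send the positions of the $1$-steps of $\bar r$ to those of $r$ in increasing order, and likewise for the $0$-steps. Then $r_{yv}(\cdot,t)=\bar r$ and $r_v(c,c)=r(c)-\bar r(c)\le\g_c$.
\end{proof}

\begin{lemma}\label{l.bij}
For every $y\in S_n$, the map $\g\mapsto\g+\kappa(y_\g)$ is a bijection from the set of $\g$ with $y_\g$ irreducible onto $\kappa(y)+\Z_{\ge0}^{n-2}$.
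\end{lemma}

\begin{proof}
By Lemma \ref{l.rank}, we always have $\g+\kappa(y_\g)\ge\kappa(y)$. Fix $K\ge\kappa(y)$. The map $\phi(\g)=K-\kappa(y_\g)$ is monotone and takes values in the box $0\le\g\le K$. By Tarski's theorem, it has a greatest fixed point $\g^*$, and $\g\le\phi(\g)$ implies $\g\le\g^*$. We must show that, for a fixed point $\g$, the permutation $y_\g$ is reducible if and only if $\g\ne\g^*$.

Suppose that \eqref{e.red} holds for $y_\g$. Let $\g'$ be obtained from $\g$ by adding $1$ to $\g_k,\dots,\g_{l-1}$. Exchanging $y_\g(k)$ and $y_\g(l)$ gives an element of $yV_{\g'}$. Hence $\phi(\g')\ge\g'$, and $\g\ne\g^*$.

Now suppose that $\g\ne\g^*$. Let $Z\subset\{2,\dots,n-1\}$ be the set of indices at which $\g^*-\g$ is maximal. Take $c\in Z$, and use the sequences $r$ and $\bar r$ from the previous proof with $t=t_c$. We have
$$
\bar r(c)-r_{y_{\g^*}}(c,t_c)=\g^*_c-\g_c .
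$$
By Lemma \ref{l.rank}, every $c'$ that attains the maximum defining $\bar r(c)$ must belong to $Z$.

Call $c'$ a {\em corner} if $c'\in\{0,n\}$, or if $\bar r$ has a $1$-step at position $c'$ and a $0$-step at position $c'+1$. By the minimality of $\bar r$, we have $\bar r(c')=r(c')-\g_{c'}$ at every corner. Let $k(c)$ be the last position $k\le c$ with $y_\g(k)>t_c$, or $0$ if there is none. Let $l(c)$ be the first position $l>c$ with $y_\g(l)\le t_c$, or $n+1$ if there is none. Each of $k(c)$ and $l(c)-1$ is either equal to $c$ or is a corner that attains the maximum defining $\bar r(c)$. So both belong to $Z$.

Finally, put $c_0=\min Z$, $l=l(c_0)$ and $k=k(l-1)$. Then $2\le c_0\le k<l\le n$, and we have $y_\g(k)>t_{l-1}$ and $y_\g(l)\le t_{c_0}\le t_k$. Thus $y_\g$ is reducible.
\end{proof}

\subsection{Proof of Key Lemma \ref{k.nc}}
We first reduce to $u=e$. Let $i\ge2$ and $s_iu>u$. We claim that
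$$
H(w,s_iu)=H(\min(w,s_iw),u).
$$
The term $r=i$ can be omitted from the maximum defining $d(S,U)$, unless $i\in U\setminus S$ and $i+1\in S\setminus U$. This exception does not occur on the left, because $i+1$ precedes $i$ in $s_iu$. It does not occur on the right, because $i$ precedes $i+1$ in $\min(w,s_iw)$. The other terms are not affected by exchanging $i$ and $i+1$, which proves the claim. It follows that $H(\cdot,u)=\pi_uH(\cdot,e)$. In the same way, $G'(\cdot,u)=\pi_uG'(\cdot,e)$. So we may assume that $u=e$.

For $y=w^{-1}$, the definition of $H$ gives
\begin{equation}\label{e.He}
H(w,e)=A_1^{r_y(1,1)}\prod_{c=2}^{n-1}B_{c-1}^{r_y(c,c-1)-1}A_c^{r_y(c,c)}.
\end{equation}
The $c$-th factor has the form $B_{c-1}^sA_c^{s'}$ with $s'-s\in\{0,1\}$. By \eqref{e.ab},
\begin{equation}\label{e.split}
B_{c-1}^sA_c^{s'}=\a_c\,(Q'_c)^{s'}+A_c\b_c\,(Q'_c)^{s}.
\end{equation}
Let $\delta_c=0$ select the first summand, and $\delta_c=1$ the second. Then
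$$
H(w,e)=\sum_\delta\sigma_\delta\,m_\delta(y),
$$
where
$$
\sigma_\delta=\prod_{\delta_c=0}\a_c\prod_{\delta_c=1}A_c\b_c,\qquad
m_\delta(y)=A_1^{r_y(1,1)}\prod_c(Q'_c)^{\kappa_c(y)},
$$
and $\kappa$ is computed with respect to $\delta$.

Now let $w=g$ be a noncrossing partition. Then $s'$ counts the arcs $(k,l)$ with $k\le c<l$, and $s$ counts those with $k<c<l$. So \eqref{e.He} is the product of the monomials of all arcs. If an opening arc starts at $c$, then $s'=s+1$, and the second summand of \eqref{e.split} is $\b_c$ times the left-hand side. If a long arc ends at $c+1$, then $s'=s$, and the first summand is $\a_c$ times the left-hand side. Hence $[g]$ is the sum of $\sigma_\delta m_\delta(g^{-1})$ over those $\delta$ for which $g$ is admissible. By Lemma \ref{l.irr},
$$
M_1=\sum_\delta\sigma_\delta F_\delta,\qquad F_\delta=\sum_{y\ \text{irreducible for}\ \delta}m_\delta(y)\,\tau_{y^{-1}} .
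$$

It remains to check that the coefficient of $\tau_{y^{-1}}$ in $G'(\cdot,e)F_\delta$ is $m_\delta(y)$. This is a polynomial identity, so we may treat the $Q'_c$ as formal variables. Since $d_c(u',e)=r_{u'}(c,c)$, we have
$$
G'(\cdot,e)=\prod_c(1-Q'_c)\sum_\g(Q')^\g\,\pi_{v_\g}.
$$
By \eqref{e.sort}, the coefficient in question is
$$
\prod_c(1-Q'_c)\sum_{\g:\ y_\g\ \text{irreducible}}(Q')^\g\,m_\delta(y_\g).
$$
We have $y_\g(1)=y(1)$, so the power of $A_1$ is the same in all terms. By Lemma \ref{l.bij}, the expression equals $m_\delta(y)$. \qed

\end{document}
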